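\documentclass{amsart}

\usepackage{amssymb}
\usepackage{bm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\G}{{\Gamma}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\git}{/\!\!/}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Homotopy type of $\SL(r,\CC)$-character varieties of torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

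\begin{abstract}
We give an explicit strong deformation retraction of the $\SL(r,\CC)$-character variety of
$\G_{m,n}=\la x,y\,|\,x^n=y^m\ra$ onto the $\SU(r)$-character variety, for all $r$, $n$ and $m$.
In a suitable basis, each generator is made unitary separately, by averaging the hermitian metric
over its powers, and this preserves the relation. For $r=3$ and $n=2$ we recover the homotopy
equivalence of Gonz\'alez-Prieto, Mart\'inez and Mu\~noz. We also give a short derivation of their
description of the $\SU(3)$-character variety, show that it is homotopy equivalent to a wedge of
spheres, and extend the retraction to all reductive groups, as conjectured by Florentino and Lawton.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Given a finitely generated group $\G$ and a connected complex reductive group $G$, the homomorphisms
$\G\to G$ form an affine variety $R(\G,G)$, on which $G$ acts by conjugation. The
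\emph{character variety} is the GIT quotient
$$
 X(\G,G)=R(\G,G)\git G,
$$
which we endow with the euclidean topology. If $K\subset G$ is a maximal compact subgroup, it contains
the compact space $X(\G,K)=R(\G,K)/K$.

For a finite group the two spaces coincide. When $G=\SL(r,\CC)$, the reason is that averaging a
hermitian metric over $\G$ makes any representation unitary. For an infinite group one may still hope
that $X(\G,K)$ is a strong deformation retract of $X(\G,G)$, and $\G$ is called \emph{flawed} if this
happens for every $G$. Free groups \cite{FLfree}, nilpotent groups \cite{Bergeron} and free products
of nilpotent groups \cite{FLflawed} are flawed, whereas the groups of closed orientable surfaces of
genus at least $2$ are not (see \cite{FLflawed}).

For coprime $n$ and $m$, the group $\G_{m,n}=\la x,y\,|\,x^n=y^m\ra$ is the group of a torus knot. The
retraction for $\SL(2,\CC)$ follows from the explicit descriptions in \cite{MM,Munoz}.
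Gonz\'alez-Prieto, Mart\'inez and Mu\~noz \cite{GMM} proved that
$X(\G_{m,2},\SU(3))\hookrightarrow X(\G_{m,2},\SL(3,\CC))$ is a homotopy equivalence for odd $m$, and
predicted the same for all torus knots. They stratify the compact variety, determine how the strata
are glued, and compare homology and fundamental groups with those of the complex variety, described
in \cite{MP}. Florentino and Lawton \cite{FLflawed} conjectured that these groups are flawed. The
conjecture is left open in \cite{FLtorus}, and we know of no later proof.

The aim of this paper is to prove the theorem of \cite{GMM} by writing down the homotopy, with no
description of either space. The formula works in any rank.

\begin{thm*}
For all $r,n,m\geq 1$, the space $X(\G_{m,n},\SU(r))$ is a strong deformation retract of
$X(\G_{m,n},\SL(r,\CC))$. In particular, the inclusion is a homotopy equivalence.
\end{thm*}

The whole proof is contained in Sections \ref{sec:rep-var} and \ref{sec:inclusion}. Given matrices with
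$A^n=B^m=Z$, we choose a basis in which $Z$ is normal, and rescale so that $Z$ becomes unitary. We then
average the metric over the powers of $A$, and separately over those of $B$. Conjugating each matrix
by the square root of its own average makes it unitary. Both averages commute with $Z$, so the
relation survives.

The ingredients have precedents. The choice of basis is that of Kempf and Ness \cite{KN}, used for
problems of this kind in \cite{Bergeron,FLflawed}; we prove the case that we need. Scaling away the
positive part of a matrix is the method of \cite{FLfree}. Conjugating the generators separately inside
the centralizer of $Z$ is how path-connectedness is proved in \cite{FLtorus}. The closest argument is
that of Bergeron and Silberman \cite{BS} for Baumslag--Solitar groups, which combines the Kempf--Ness
set with the barycentre of a finite orbit, and concludes by lifting retractions through bundles and
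coverings. Here no lifting is needed.

Although the retraction does not use them, we also recover the other two theorems of \cite{GMM}.
Section \ref{sec:SU3} follows their stratification in a condensed form. Put
$$
 N_2=\tfrac12(n-1)(m-1)(n+m-4),\qquad N_4=\tfrac1{12}(n-1)(n-2)(m-1)(m-2).
$$

\begin{thm*}
Let $n,m\geq 2$ be coprime, with $m$ odd. Write
$X(\G_{m,n},\SU(3))=Y_{(1,1,1)}\sqcup Y_{(2,1)}\sqcup Y_{(3)}$ according to the dimensions of the
irreducible summands.
\begin{itemize}
 \item $Y_{(1,1,1)}$ is a closed triangle.
 \item $Y_{(2,1)}$ is the interior of a compact surface, attached to $Y_{(1,1,1)}$ along its boundary.
 The surface is a disjoint union of $\lfloor\frac{n-1}2\rfloor\frac{m-1}2$ cylinders and, if $n$ is
 even, $\frac{m-1}2$ M\"obius bands.
 \item The closure of $Y_{(3)}$ is a disjoint union of $N_2$ closed triangles and $N_4$ copies of a
 space $\bm F$ which maps onto a triangle. This map is an $S^2$-bundle over the interior, and the
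 preimage of the boundary is a closed M\"obius band.
\end{itemize}
\end{thm*}

In Section \ref{sec:homological} we deduce the following. In \cite{GMM}, the Euler characteristic is
computed for odd $n,m$, and the homology for $n=2$.

\begin{thm*}
For coprime $n,m\geq2$, the Euler characteristic with compact support of $X(\G_{m,n},\SU(3))$ is
$1+N_2+5N_4$. This space is homotopy equivalent to a wedge of $N_2+4N_4$ copies of $S^2$ and $N_4$
copies of $S^4$. In particular, for $n=2$ its reduced homology is $\ZZ^{(m-1)(m-2)/2}$, concentrated
in degree $2$.
\end{thm*}

Finally, in Section \ref{sec:reductive} we replace the average by a barycentre, and obtain the
conjecture of Florentino and Lawton.

\begin{thm*}
The groups $\la x_1,\ldots,x_k\,|\,x_1^{n_1}=\cdots=x_k^{n_k}\ra$, with $n_i\geq1$, are flawed.
\end{thm*}

\section{$\SL(r,\CC)$-representation varieties of torus knots}\label{sec:rep-var}

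Fix $r,n,m\geq1$, and write
$$
 R=\{(A,B)\in\SL(r,\CC)^2\,|\,A^n=B^m\},\qquad \cX_r=R\git\SL(r,\CC),\qquad
 \cY_r=X(\G_{m,n},\SU(r)).
$$
We use two standard facts. First, the quotient map $q:R\to\cX_r$ is continuous, surjective and
invariant under conjugation, and the trace of any word in $A,B$ is a continuous function of $q(A,B)$.
Second, two finite-dimensional semi-simple modules over a $\CC$-algebra are isomorphic if they have
the same traces \cite[Ch.~XVII, Cor.~3.8]{Lang}. We apply this to pairs of matrices, viewed as modules
over the free algebra on two generators.

Put $\|A\|^2=\tr AA^*$. We call a pair of complex square matrices \emph{balanced} if
$$
 AA^*-A^*A+BB^*-B^*B=0 .
$$
Let $\cM\subset R$ be the set of balanced representations. It is closed, it is invariant under
conjugation by $\U(r)$, and it contains the unitary representations.

\begin{lem}\label{lem:balanced}
If a subspace $W$ is invariant under a balanced pair, then so is $W^\perp$. Hence a balanced pair is
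an orthogonal direct sum of irreducible pairs.
\end{lem}

\begin{proof}
Write $A=\left(\begin{smallmatrix}A_{11}&A_{12}\\0&A_{22}\end{smallmatrix}\right)$ with respect to
$W\oplus W^\perp$, and likewise $B$. The upper left block of $AA^*-A^*A$ has trace $\|A_{12}\|^2$.
Therefore $\|A_{12}\|^2+\|B_{12}\|^2=0$. The restrictions to $W$ and $W^\perp$ are again balanced, so
the second claim follows by induction.
\end{proof}

The next result is a special case of the theorem of Kempf--Ness, Neeman and Schwarz
\cite{KN,Neeman,Schwarz}. Its proof does not involve the relation $A^n=B^m$.

\begin{prop}\label{prop:KN}
The map $q$ induces a homeomorphism $\cM/\U(r)\cong\cX_r$.
\end{prop}

\begin{proof}
\emph{Surjectivity.} A fiber of $q$ is closed in the space of pairs of matrices, so it has a point
$(A,B)$ minimizing $\|A\|^2+\|B\|^2$. Conjugating by $e^{tS}$, with $S$ hermitian, and differentiating
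at $t=0$ gives $\tr\big(S(AA^*-A^*A+BB^*-B^*B)\big)=0$. As $S$ is arbitrary, $(A,B)\in\cM$.

\emph{Injectivity.} Suppose that $(A,B),(A',B')\in\cM$ have the same image. They are semi-simple and
have the same traces, so $gA=A'g$ and $gB=B'g$ for some invertible $g$. The graph of $g$ is invariant
under the balanced pair $(A\oplus A',B\oplus B')$. By Lemma \ref{lem:balanced}, so is its orthogonal
complement $\{(-g^*w,w)\}$, which means that $Ag^*=g^*A'$ and $Bg^*=g^*B'$. Thus $g^*g$ commutes with
$A$ and $B$, and the unitary matrix $g(g^*g)^{-1/2}$ conjugates one pair to the other.

\emph{Properness.} Suppose that an unbounded sequence in $\cM$ is mapped into a compact subset of
$\cX_r$. The trace of each word is bounded along the sequence. Dividing by the norm and passing to a
subsequence, we obtain in the limit a non-zero balanced pair for which every non-empty word has trace
zero. This pair is semi-simple and has the same traces as $(0,0)$, a contradiction.

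A proper continuous bijection onto a locally compact Hausdorff space is a homeomorphism.
\end{proof}

In particular, $\cY_r$ is the subspace of $\cX_r$ given by the unitary pairs.

\section{The inclusion $\cY_r\hookrightarrow\cX_r$}\label{sec:inclusion}

\begin{thm}\label{thm:main}
$\cY_r$ is a strong deformation retract of $\cX_r$.
\end{thm}

\begin{proof}
Let $(A,B)\in\cM$, and put $Z=A^n=B^m$ and $P=(Z^*Z)^{1/2}$. By Lemma \ref{lem:balanced}, $\CC^r$ is an
orthogonal sum of irreducible invariant subspaces $W_i$. Since $Z$ commutes with $A$ and $B$, it acts on
$W_i$ as a scalar $z_i$, by Schur's lemma. Then $P$ acts on $W_i$ as $|z_i|$. Define
$$
 a=AP^{-1/n},\quad b=BP^{-1/m},\qquad
 H=\frac1n\sum_{j=0}^{n-1}(a^j)^*a^j,\quad L=\frac1m\sum_{j=0}^{m-1}(b^j)^*b^j .
$$
The matrices $H$ and $L$ are positive definite. As $a^n=b^m=ZP^{-1}$ is unitary, shifting the index in
the sums gives
\begin{equation}\label{eq:invariant}
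 a^*Ha=H,\qquad b^*Lb=L .
\end{equation}
For $t\in[0,1]$, set
\begin{equation}\label{eq:homotopy}
 A_t=H^{t/2}AH^{-t/2}P^{-t/n},\qquad B_t=L^{t/2}BL^{-t/2}P^{-t/m}.
\end{equation}
All these matrices preserve each $W_i$, where $Z$ and $P$ are scalars. Hence
$$
 A_t^n=ZP^{-t}=B_t^m .
$$
Moreover $\det P=|\det Z|=1$, so $(A_t,B_t)\in R$. We have $(A_0,B_0)=(A,B)$. The matrices
$A_1=H^{1/2}aH^{-1/2}$ and $B_1=L^{1/2}bL^{-1/2}$ are unitary, by \eqref{eq:invariant}. If $A$ and $B$
are already unitary, then $P=H=L=\Id$, and $(A_t,B_t)=(A,B)$ for all $t$.

The subspaces $W_i$ do not enter the formulas, which are continuous in $(A,B,t)$ and commute with
conjugation by $\U(r)$. Therefore $(A,B,t)\mapsto q(A_t,B_t)$ descends to a continuous map
$(\cM/\U(r))\times[0,1]\to\cX_r$. By Proposition \ref{prop:KN}, this is a strong deformation retraction
of $\cX_r$ onto $\cY_r$.
\end{proof}

\begin{rem}
The pair $(A_t,B_t)$ need not be balanced. This is harmless, since $\cM$ only serves to choose the
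starting point of each path.
\end{rem}

\section{$\SU(3)$-character variety}\label{sec:SU3}

In this section and the next, $n,m\geq2$ are coprime, and we may assume that $m$ is odd. Let
$\bm\mu_k$ be the group of $k$-th roots of unity, and $\bm\mu_k^*=\bm\mu_k-\{1\}$. By B\'ezout's
identity, there is an isomorphism
\begin{equation}\label{eq:characters}
 S^1\cong\{(\lambda,\nu)\in S^1\times S^1\,|\,\lambda^n=\nu^m\},\qquad t\mapsto(t^m,t^n).
\end{equation}
A unitary representation is an orthogonal sum of irreducible ones, and in each of these $A^n=B^m$ is a
scalar. The parametrizations below are continuous and have compact domains, so they are quotient maps
onto their images.

\subsection{The reducible locus}\label{sec:reducible}

By \eqref{eq:characters}, a sum of three characters has the form $(D^m,D^n)$, for a diagonal
$D\in\SU(3)$ that is unique up to permutation. So $\bm T=Y_{(1,1,1)}$ is the space of conjugacy classes
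of $\SU(3)$. This is the Weyl alcove, a closed triangle.

Given $\epsilon\in\bm\mu_n^*$, $\delta\in\bm\mu_m^*$, $t\in S^1$ and $s\in[0,1]$, consider the
$\U(2)$-representation $\sigma$ in which $A$ has eigenvalues $(t^m,\epsilon t^m)$, $B$ has eigenvalues
$(t^n,\delta t^n)$, and unit eigenvectors $u,v$ for the first eigenvalues satisfy
$|\la u,v\ra|^2=s$. Since $s$ classifies pairs of lines in $\CC^2$, these data determine $\sigma$ up to
equivalence. It is irreducible exactly when $0<s<1$. By \eqref{eq:characters}, each irreducible
$\U(2)$-representation arises exactly four times, once for each ordering of the eigenvalues. Put
$$
 f_{\epsilon,\delta}(t,s)=\sigma\oplus(\det\sigma)^{-1}\in\cY_3 .
$$
Reordering the eigenvalues of $A$, or those of $B$, gives
\begin{equation}\label{eq:swap}
 f_{\epsilon,\delta}(t,s)=f_{\epsilon^{-1},\delta}(\alpha t,1-s)=f_{\epsilon,\delta^{-1}}(\beta t,1-s),
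\end{equation}
where $(\alpha^m,\alpha^n)=(\epsilon,1)$ and $(\beta^m,\beta^n)=(1,\delta)$.

Let $\bm S$ be the quotient of $\bm\mu_n^*\times\bm\mu_m^*\times S^1\times[0,1]$ by these two commuting
involutions. We always have $\delta\neq\delta^{-1}$. The values $\epsilon\neq-1$ therefore give
$\lfloor\frac{n-1}2\rfloor\frac{m-1}2$ cylinders. If $n$ is even and $\epsilon=-1$, there remains the
identification $(t,s)\sim(-t,1-s)$, which gives $\frac{m-1}2$ M\"obius bands. The induced map
$f:\bm S\to\cY_3$ sends the interior bijectively onto $Y_{(2,1)}$, and $\partial\bm S$ into $\bm T$.
Hence the reducible locus is $\bm T\cup_f\bm S$.

\begin{rem}
This is the sense in which $\overline Y_{(2,1)}$ is a disjoint union of cylinders and M\"obius bands in
\cite{GMM}. The boundary circles can meet inside $\bm T$, as observed in \cite[Section 6]{GMM}.
\end{rem}

\subsection{The irreducible locus}\label{sec:irreducible}

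Let $\lambda_i$ and $\nu_j$ be the eigenvalues of an irreducible pair $(A,B)$ in $\SU(3)$. Then
\begin{equation}\label{eq:spectra}
 \lambda_i^n=\nu_j^m\ \text{ for all } i,j,\qquad \lambda_1\lambda_2\lambda_3=\nu_1\nu_2\nu_3=1 .
\end{equation}
As $A$ and $B$ have no common eigenvector, neither is a scalar, and they do not both have a
$2$-dimensional eigenspace. Conversely, any two unitary matrices whose spectra satisfy
\eqref{eq:spectra} define a representation. For each pair of spectra, let $F\subset\cY_3$ be the set of
all representations having them. These sets are compact and pairwise disjoint.

To count them, write $(\lambda_i,\nu_i)=(t_i^m,t_i^n)$. Any prescribed ratios
$\lambda_i/\lambda_1\in\bm\mu_n$ and $\nu_i/\nu_1\in\bm\mu_m$ determine the $t_i/t_1$, and the
determinant condition becomes $t_1t_2t_3=1$. So \emph{each choice of ratios comes from exactly three
ordered solutions of \eqref{eq:spectra}}. Let
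$\Delta=\{x\in\RR_{\geq0}^3\,|\,x_1+x_2+x_3=1\}$. There are two cases.

\subsubsection*{One double eigenvalue}
Suppose that $\lambda_1\neq\lambda_2=\lambda_3$ and that the $\nu_j$ are distinct. There are
$3(n-1)(m-1)(m-2)/6$ such pairs of spectra. Adding those with the roles of $A$ and $B$ exchanged, we get
$N_2$. Take $B$ diagonal. Then $A$ is determined by a unit eigenvector $u$ for $\lambda_1$, so
$$
 F\cong\CC P^2/(S^1)^3\cong\Delta,\qquad [u]\mapsto(|u_1|^2,|u_2|^2,|u_3|^2).
$$
The pair is reducible if and only if some coordinate vector $e_i$ is an eigenvector of $A$, that is, if
and only if some coordinate of $u$ vanishes. So the irreducible part is the interior of $\Delta$.

\subsubsection*{Simple eigenvalues}
There are $3(n-1)(n-2)(m-1)(m-2)/36=N_4$ pairs of simple spectra. Taking $A$ diagonal and
$B=U\diag(\nu_1,\nu_2,\nu_3)U^{-1}$, with $U=(u_{ij})$, we identify $F$ with
$$
 \bm F=(S^1)^3\backslash\U(3)/(S^1)^3 .
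$$
Define $\varphi:\bm F\to\Delta$ by $\varphi[U]=(|u_{11}|^2,|u_{21}|^2,|u_{31}|^2)$. Over $x\in\Delta$ we
can take the first column to be $v=(\sqrt{x_1},\sqrt{x_2},\sqrt{x_3})$. The class $[U]$ is then given
by the line in $v^\perp$ spanned by the second column, up to the diagonal unitary matrices that preserve
$\CC v$.

If $x$ is an interior point, these matrices are scalars. So $\varphi$ is a $\CC P^1$-bundle over the
interior of $\Delta$, necessarily trivial. If $x$ lies on the closed edge $E_i=\{x_i=0\}$, then
$e_i\in v^\perp$. Rescaling the $i$-th coordinate rotates the sphere $\mathbb P(v^\perp)$ about $[e_i]$,
so the class is determined by $x$ and $s_i=|u_{i2}|^2$. Thus $\varphi^{-1}(E_i)\cong E_i\times[0,1]$.
Over the vertex $E_i\cap E_j$ we have $s_i+s_j=1$. Hence $\varphi^{-1}(\partial\Delta)$ consists of
three rectangles glued cyclically with three flips, and it is a M\"obius band.

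The pair is reducible if and only if $|u_{ij}|=1$ for some $i,j$. Each of these nine conditions defines
an arc $(S^1)^2\backslash\U(2)/(S^1)^2\cong[0,1]$ joining two permutation matrices, and the arcs meet
only at their ends. So the reducible part is a connected graph $\Lambda\subset\bm F$ with $6$ vertices
and $9$ edges. It lies over $\partial\Delta$, so its complement is dense.

\medskip
In both cases the irreducible representations are dense in $F$. Therefore $\overline Y_{(3)}$ is the
disjoint union of these $N_2+N_4$ sets. This completes the proof of the second theorem of the
Introduction.

\section{Homological invariants}\label{sec:homological}

\subsection{Euler characteristic with compact support}

The triangle $\bm T$ contributes $1$, and the interior of $\bm S$ contributes
$\chi(\bm S)-\chi(\partial\bm S)=0$. Each of the $N_2$ open triangles contributes $1$. Splitting $\bm F$
by means of $\varphi$ gives $\chi(\bm F)=2+0$, so $\chi_c(\bm F-\Lambda)=2-(6-9)=5$. By additivity,
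$$
 \chi_c(\cY_3)=1+N_2+5N_4 .
$$

\subsection{Homotopy type}

Let $\cY'\subset\cY_3$ be the union of the reducible locus and the $N_2$ triangles. If $n=2$, then
$N_4=0$ and $\cY'=\cY_3$.

\begin{prop}\label{prop:wedge}
$\cY'$ is homotopy equivalent to a wedge of $N_2$ copies of $S^2$.
\end{prop}

\begin{proof}
The space $\cY'$ is obtained from $\bm T$ by attaching a $1$-cell and a $2$-cell for each component of
$\bm S$, and then $N_2$ further $2$-cells. So $\cY'\simeq\cY'/\bm T$ has the homotopy type of a
$2$-complex with Euler characteristic $1+N_2$. A simply connected $2$-complex is homotopy equivalent to
a wedge of $2$-spheres, so it suffices to prove that $\pi=\pi_1(\cY'/\bm T)$ is trivial.

This group is generated by the classes $g(\epsilon,\delta)$ of the loops
$s\mapsto f_{\epsilon,\delta}(t,s)$, which do not depend on $t$. By \eqref{eq:swap},
$g(\epsilon^{-1},\delta)=g(\epsilon,\delta^{-1})=g(\epsilon,\delta)^{-1}$. Fix $\epsilon\in\bm\mu_n^*$
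and put $g(\epsilon,1)=1$.

Given $\delta,\delta'\in\bm\mu_m^*$ with $\delta\delta'\neq1$, Section \ref{sec:irreducible} provides a
triangle with $\lambda_2=\lambda_3=\epsilon\lambda_1$, $\nu_2=\delta\nu_1$ and $\nu_3=\delta'\nu_2$.
Along its side from $u=e_k$ to $u=e_j$, the summand spanned by $e_j,e_k$ has eigenvalues
$(\lambda_1,\epsilon\lambda_1)$ and $(\nu_j,\nu_k)$, while $s=|u_j|^2$ runs from $0$ to $1$. So this
side represents $g(\epsilon,\nu_k/\nu_j)$, and the triangle gives the relation
$$
 g(\epsilon,\delta')\,g(\epsilon,\delta)=g(\epsilon,\delta'\delta).
$$
By the previous paragraph, the relation also holds when $\delta$, $\delta'$ or $\delta\delta'$ equals
$1$. Thus $g(\epsilon,\cdot):\bm\mu_m\to\pi$ is a homomorphism, and $g(\epsilon,\delta)^m=1$. Exchanging
the roles of $A$ and $B$ gives $g(\epsilon,\delta)^n=1$. As $n$ and $m$ are coprime, $\pi=1$.
\end{proof}

For $n,m>2$ we need one more fact. The space $\bm F$ is the quotient of the manifold of complete flags
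in $\CC^3$ by the compact maximal torus, and Buchstaber and Terzi\'c proved that this quotient is
homeomorphic to $S^4$ \cite[Prop.~15.2]{BT}. Now $\cY_3$ is obtained from $\cY'$ by gluing $N_4$ copies
of $\bm F$ along $\Lambda$. The pair $(\bm F,\Lambda)$ is semialgebraic, hence triangulable. Since
$\Lambda$ is a connected graph and $\bm F$ and $\cY'$ are simply connected, both maps
$\Lambda\to\bm F$ and $\Lambda\to\cY'$ are null-homotopic. Up to homotopy, each gluing therefore adds
as wedge summands a copy of $S^4$ and the suspension of $\Lambda$, which is a wedge of four $2$-spheres.
Together with Theorem \ref{thm:main}, this gives
$$
 \cX_3\simeq\cY_3\simeq\bigvee^{N_2+4N_4}S^2\ \vee\ \bigvee^{N_4}S^4 .
$$

\section{Character varieties for other reductive groups}\label{sec:reductive}

Let $\G=\la x_1,\ldots,x_k\,|\,x_1^{n_1}=\cdots=x_k^{n_k}\ra$. Embed $G$ in some $\SL(r,\CC)$ as an
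algebraic subgroup stable under $g\mapsto g^*$, with $K=G\cap\SU(r)$. We use two classical results.

\begin{enumerate}
 \item Let $\cM$ be the set of tuples $v=(A_1,\ldots,A_k)\in R(\G,G)$ that minimize
 $\|v\|^2=\sum\|A_i\|^2$ in their $G$-orbit. Then $\cM/K\to X(\G,G)$ is a homeomorphism
 \cite{KN,Neeman,Schwarz}. Note that $R(\G,K)\subset\cM$, since unitary matrices minimize the norm in
 $\SL(r,\CC)$.
 \item The positive definite elements of $G$ form the set $\mathcal P=\exp(\sqrt{-1}\,\mathfrak k)$,
 where $\mathfrak k$ is the Lie algebra of $K$, and $G=K\mathcal P$. The space $\mathcal P$ is a
 complete, simply connected riemannian manifold of non-positive curvature, on which $G$ acts
 isometrically by $p\mapsto g^*pg$ \cite{Helgason}. For $p_1,\ldots,p_l\in\mathcal P$, the function
 $\sum d(\cdot,p_j)^2$ is proper and strictly convex. Its unique minimum, Cartan's
 \emph{barycentre}, depends continuously on the $p_j$ and is equivariant under isometries.
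\end{enumerate}

\begin{thm}
$X(\G,K)$ is a strong deformation retract of $X(\G,G)$.
\end{thm}

\begin{proof}
Let $v=(A_i)\in\cM$, and write $Z=A_i^{n_i}$ as $Z=UP$, with $U\in K$ and $P\in\mathcal P$. Since $Z$
commutes with every $A_i$, we have $\|PvP^{-1}\|=\|v\|$. So $\psi(t)=\|P^tvP^{-t}\|^2$ attains its
minimum at both $t=0$ and $t=1$. In an orthonormal basis in which $P=\diag(p_1,\ldots,p_r)$,
$$
 \psi(t)=\sum_{i,j,l}|(A_i)_{jl}|^2\,(p_j/p_l)^{2t}.
$$
This is strictly convex unless $(A_i)_{jl}=0$ whenever $p_j\neq p_l$. Hence $P$, and therefore $U$,
commutes with every $A_i$.

Put $a_i=A_iP^{-1/n_i}$, so that $a_i^{n_i}=U$. Let $H_i$ be the barycentre of the points
$(a_i^j)^*a_i^j$, $0\leq j<n_i$. The isometry $a_i$ permutes these points cyclically, so
$a_i^*H_ia_i=H_i$. An element of $K$ that commutes with $a_i$ fixes each of the points, and so commutes
with $H_i$. Applying this to $U$ and to $P^{\sqrt{-1}\,\theta}$, $\theta\in\RR$, we see that $H_i$
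commutes with $U$ and $P$. Therefore the elements
$$
 A_{i,t}=H_i^{t/2}A_iH_i^{-t/2}P^{-t/n_i}\in G
$$
satisfy $A_{i,t}^{n_i}=ZP^{-t}$ for all $i$. As in Theorem \ref{thm:main}, this path starts at $v$, ends
in $R(\G,K)$, and is constant if $v\in R(\G,K)$. It depends continuously and $K$-equivariantly on $v$,
so it descends to $\cM/K\cong X(\G,G)$.
\end{proof}

\end{document}
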